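# Rainbow thresholds up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the ground set of a hypergraph uniformly at random with $q$ colours, where $q$ is at least the maximum edge size $r$. The theorems of Bell–Frieze–Marbach and Han–Yuan locate the threshold for a random subset to contain a rainbow edge to within a factor $O(\log r)$. We determine it up to an absolute constant factor, for every hypergraph and every $q\ge r$, in terms of an uncoloured coupon-collector condition. As a consequence, for every spanning graph or uniform hypergraph of bounded average degree with no isolated vertices, the rainbow threshold with the minimum number of colours has the same order as the uncoloured threshold. This includes clique factors, a case raised by Han and Yuan. We also prove a transference theorem for sharp thresholds with $(1+\varepsilon)r$ colours.

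## 1. Introduction

Throughout, $X$ is a finite set, $\mathcal H$ is a nonempty family of nonempty subsets of $X$ (*edges*) of size at most $r$, and $q\ge r\ge2$. Logarithms are natural. The random set $X_p$ contains each element independently with probability $p$. Independently, each element receives a uniform colour from $[q]$. A set is *rainbow* if its colours are distinct. Put
$$P(p)=\Pr(X_p\text{ contains an edge}),\qquad R(p)=\Pr(X_p\text{ contains a rainbow edge}).$$
The *threshold* of such a function is the least $p$ at which it reaches $1/2$, or $1$ if there is no such $p$. Let $p_c\le p_{\rm rb}$ be the thresholds of $P$ and $R$. Inequalities involving $R$ are asserted whenever its argument is at most $1$.

We call $\mathcal H$ *$\kappa$-spread* if it supports a probability measure $\mu$ with $\mu(H\supseteq S)\le\kappa^{-|S|}$ for all $S\subseteq X$. We call it *edge-transitive* if its automorphism group acts transitively on its edges.

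### Previous results

Frankston, Kahn, Narayanan and Park [9] proved that $P(C\kappa^{-1}\log r)=1-o(1)$ as $r\to\infty$ for $\kappa$-spread $\mathcal H$. Bell, Frieze and Marbach [4] proved the rainbow version
$$R(C\kappa^{-1}\log r)=1-o(1) \tag{1}$$
(stated for random subsets of fixed size), assuming $\kappa=\Omega(r)$ and $|X|\le\kappa^2r/\log^5r$. Han and Yuan [10] removed both assumptions. With the recent equivalence of fractional and integral expectation thresholds [15], this also gives a rainbow form of the Park–Pham theorem [16]. These results determine $p_{\rm rb}$ to within a factor $O(\log r)$. The logarithm has been removed under stronger spread hypotheses by Bell and Frieze [3] and by Han and Yuan [10].

In another direction, Ferber and Krivelevich [7] proved
$$R\Big(\frac{q}{q-r+1}\,p\Big)\ge P(p). \tag{2}$$
This loses a factor of order $1/\varepsilon$ when $q=(1+\varepsilon)r$, and a factor $r$ when $q=r$.

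Han and Yuan asked how to obtain tight rainbow results when the logarithm in the uncoloured problem can be reduced but not removed, and gave $K_t$-factors as an example. For these, with $q=r$, the bound recorded in the September 2026 paper [1] is $O(n^{-2/t}\log n)$, whereas $p_c=\Theta\big(n^{-2/t}(\log n)^{1/\binom t2}\big)$ by [12].

### New results

A set $A$ of $aq$ elements typically misses about $qe^{-a}$ colours, so a rainbow edge cannot have too many of its elements in $A$. We show that, up to a constant factor in the density, this is the only obstruction that the colours create.

**Definition.** Let $L\ge1$. A probability measure $\mu$ on sets of size at most $q$ is *$L$-dispersed* if
$$\mu\big(|H\cap A|\ge q-s\big)\le e^{-s}\quad\text{whenever }a\ge1,\ \ s=qe^{-La}\ge\sqrt q,\ \ |A|\le aq. \tag{3}$$
A set $Y\subseteq X$ is *$L$-dispersed* if the edges of $\mathcal H$ contained in $Y$ support such a measure.

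This is an increasing property of the uncoloured set $Y$, and it becomes weaker as $L$ grows. Let $D_L(p)$ be the probability that $X_p$ is $L$-dispersed, and let $p_{\rm disp}$ be the threshold of $D_5$.

**Theorem 1.** *There is an absolute constant $K$ such that, for all $\mathcal H$, $q\ge r$, $L\ge1$ and $p$,*

* (a) $R(p)\le D_5(p)+e^{-3\sqrt q}$;
* (b) $R(KLp)\ge D_L(p)-q^{-10}$.

*Consequently $\tfrac12p_{\rm disp}\le p_{\rm rb}\le10K\,p_{\rm disp}$.*

Dispersion is often easy to verify. Write
$$\ell=1+\log\frac q{q-r+1}\le1+\log r,\qquad \xi=q^{-10}+e^{-3\sqrt q}<\frac1{50}.$$

**Theorem 2.** *There is an absolute constant $C$ such that the following hold.*

* (i) *For every $\mathcal H$, $\ R(C\ell p)\ge P(p)-\xi$.*
* (ii) *Suppose that every edge meets each of the sets $X_1,\dots,X_n\subseteq X$, and that no element lies in more than $k$ of these sets. Put $d=kr/n$. Then $R(Cdp)\ge P(p)-\xi$.*
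* (iii) *If $\mathcal H$ is edge-transitive and $\kappa$-spread, then $R\big(C(p+\ell/\kappa)\big)\ge(1-2^{-r})P(p)-\xi$.*

*Thus $p_{\rm rb}$ is $O(\ell p_c)$, $O(dp_c)$ and $O(p_c+\ell/\kappa)$, respectively.*

Part (i) replaces the factor in (2) by its logarithm. This is optimal for all $q\ge r$: if $\mathcal H$ consists of all $r$-subsets of a large set, the coupon collector problem gives $p_{\rm rb}=\Theta(\ell p_c)$. Part (iii) refines (1) for edge-transitive families, and its proof also recovers (1) in general.

For part (ii), take $X$ to be the edge set of a host hypergraph and $X_i$ the set of edges at vertex $i$.

**Corollary.** *Let $F$ be a graph or uniform hypergraph on $n$ vertices, with average degree $d$ and no isolated vertices. For copies of $F$ in a random subgraph of any $n$-vertex host, and for every $q\ge e(F)$,*
$$p_c\le p_{\rm rb}=O(d\,p_c),$$
*with an absolute implied constant. In particular, by [12], for fixed $t\ge3$ and $t\mid n$ the threshold for a rainbow $K_t$-factor in $G(n,p)$ with exactly $(t-1)n/2$ colours is $\Theta\big(n^{-2/t}(\log n)^{1/\binom t2}\big)$.*

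Part (ii) likewise removes the extra logarithm, noted in [2], between uncoloured and exact-palette results for perfect matchings and Hamilton cycles in percolated pseudorandom graphs. The factor $d$ in (ii) is optimal. For $2\le d\le\log n$, let $\mathcal H$ consist of all graphs on $[n]$ with $dn/2$ edges and no isolated vertices. Then $p_c=\Theta(\log n/n)$, but seeing all $q=r$ colours requires $p=\Omega(d\log n/n)$.

Our last result shows that, with a small surplus of colours, even the constant factor can often be avoided.

**Theorem 3.** *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, if $\mathcal H$ is edge-transitive and $\kappa$-spread and $q\ge(1+\varepsilon)r$, then*
$$R\big((1+\varepsilon)p+C_\varepsilon/\kappa\big)\ge P(p)-o(1)\qquad(r\to\infty).$$

So if $P$ has a sharp threshold $p^*$ with $\kappa p^*\to\infty$, then $R$ has the same sharp threshold with any fixed proportional surplus of colours. Such a statement was known for Hamilton cycles in graphs (see [7]). Theorem 3 gives it for perfect matchings in $k$-uniform hypergraphs, where $\kappa=\Omega(n^{k-1})$, and for $K_t$-factors, where $\kappa=\Omega(n^{2/t})$. The uncoloured sharp thresholds are in [13, 11, 18].

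### Method

The main task is to find one edge that meets all of about $q/4$ independent random sets of density $O(L/q)$. For bounded $L$, a fixed edge misses a constant proportion of them. We first show that dispersion forces some edge to have unusually large intersections with auxiliary sparse random sets (Lemma 7). We then exchange these excesses for missed sets, scale by scale (Lemma 8). The auxiliary sets occur only in the analysis, so the number of scales costs nothing.

We also use McDiarmid's coupling [14], in the manner of [7, 10], a concentrator graph as in Pinsker [17], and, for Theorems 2(iii) and 3, the minimum fragments of Park and Pham [16]. We use the Efron–Stein inequality in the following form [5, Theorem 3.1]: if $F$ is a function of independent variables and $F^{(x)}$ is its value after resampling variable $x$, then
$$\operatorname{Var}F\le\sum_x\mathbb E\,(F-F^{(x)})_+^2 .$$

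## 2. Reduction to lists

Given lists $\Lambda_x\subseteq[q]$, call a set *colourable* if its elements can be given distinct colours from their lists. Write $N(T)=\bigcup_{x\in T}\Lambda_x$.

**Lemma 4.** *If the lists $\Lambda_x$ are independent and $\Pr(c\in\Lambda_x)\le p/q$ for all $x$ and $c$, then the probability that some edge is colourable is at most $R(p)$.*

*Proof.* One element at a time, replace $\Lambda_x$ by a list that is a single uniform colour with probability $p$ and is empty otherwise. Condition on all the other lists. If some edge avoiding $x$ is colourable, the replacement changes nothing. Otherwise there is $B\subseteq[q]$ such that a colourable edge exists exactly when the list of $x$ meets $B$. This has probability at most $p|B|/q$ before the replacement and exactly $p|B|/q$ after it. When all lists have been replaced, the probability is $R(p)$. ∎

**Lemma 5.** *For each $\eta\in(0,1)$ there is $g=g(\eta)$ with the following property. Give each element of a set $S$, with $|S|\le q$, a list of $g$ independent uniform colours. With probability at least $1-2/q$, every $T\subseteq S$ satisfies $|N(T)|\ge\min\{2|T|,(1-\eta)q\}$.*

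*Proof.* Choose $g$ with $e^2(1-\eta)^{g/2-3}\le1/2$. If the conclusion fails, then for some $1\le v\le(1-\eta)q$ there are $v$ colours containing the lists of $\lceil v/2\rceil$ elements. This has probability at most
$$\sum_v\Big(\frac{eq}v\Big)^{2v}\Big(\frac vq\Big)^{gv/2}\le\sum_v\Big(\frac v{2q}\Big)^v\le\frac2q.\qquad∎$$

The core of the paper is the following statement, proved in Section 4.

**Proposition 6.** *There is an absolute constant $K$ such that, for all $q\ge2$ and $L\ge1$, there is a distribution on lists $\Lambda\subseteq[q]$ with these properties.*

1. *$\Pr(c\in\Lambda)\le KL/q$ for each colour $c$.*
2. *If $\mu$ is any $L$-dispersed measure and the elements receive independent lists from this distribution, then with probability at least $1-q^{-10}$ some set in the support of $\mu$ is colourable.*

## 3. Two lemmas

### Large intersections with a sparse random set

**Lemma 7.** *Let $b\ge4$, $1\le a\le b$ and $s=qe^{-b}$, and let $t$ be a positive integer with $16bt\le s$. Let $\nu$ be a probability measure on $q$-subsets of $X$ such that*
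$$\nu(|H\setminus A|\le s)\le e^{-s/2}\quad\text{whenever }|A|\le aq.$$
*If $10t/(aq)\le\delta<1$, then with probability at least $1-e^{-t}$ the set $V=X_\delta$ satisfies $\nu(|H\cap V|\ge t)\ge e^{-s}$.*

*Proof.* Call $V$ *poor* if $\nu(|H\cap V|\ge t)<e^{-s}$. Subsets of poor sets are poor. Put $\lambda=4b$, and note that $\lambda t\le s/4$ and $s\ge64$. Define
$$Z(V)=\sum_H\nu(H)e^{\lambda\min\{|H\cap V|,t\}},\qquad \nu_V(H)=\frac{\nu(H)e^{\lambda\min\{|H\cap V|,t\}}}{Z(V)}.$$
Then $1\le Z(V)\le e^{\lambda t}$ and $\nu_V\le e^{s/4}\nu$.

Fix a poor set $V$, and put
$$w_x=\nu_V\big(x\in H\setminus V,\ |H\cap V|<t\big),\qquad y_x=\min\{1,e^{2b}w_x\}.$$
We claim that
$$\sum_xy_x\ge aq. \tag{4}$$
Let $A=\{x:y_x=1\}$. We may assume $|A|\le aq$. Then
$$\nu_V\big(|H\setminus A|\le s\ \text{ or }\ |H\cap V|\ge t\big)\le e^{-s/4}+e^{-3s/4}\le\tfrac12.$$
Hence $\sum_{x\notin A}w_x\ge(s-t)/2\ge s/4$. It follows that $\sum_xy_x\ge e^{2b}s/4=qe^b/4\ge bq\ge aq$, proving (4).

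By the definition of $w_x$ and the convexity of the exponential,
$$\frac{Z(V\cup\{x\})}{Z(V)}=1+(e^\lambda-1)w_x\ge1+e^by_x\ge e^{by_x}.$$
Let $f(V)=Z(V)^{-1/\lambda}$ for poor $V$, and $f(V)=0$ otherwise. For poor $V$ we obtain
$$f(V\cup\{x\})\le e^{-y_x/4}f(V)\le(1-y_x/5)f(V).$$
Since $y_x=0$ for $x\in V$, (4) gives
$$\sum_{x\notin V}\big(f(V\cup\{x\})-f(V)\big)\le-\frac{aq}5f(V).$$
This also holds when $V$ is not poor, as both sides then vanish. So $\phi(z)=\mathbb Ef(X_z)$ satisfies
$$\phi'(z)=\frac1{1-z}\,\mathbb E\sum_{x\notin X_z}\big(f(X_z\cup\{x\})-f(X_z)\big)\le-\frac{aq}5\phi(z).$$
As $\phi(0)\le1$, we get $\phi(\delta)\le e^{-aq\delta/5}\le e^{-2t}$. Finally $f\ge e^{-t}$ on poor sets, so $\Pr(X_\delta\text{ is poor})\le e^{-t}$. ∎

### Exchanging large intersections for missed sets

Let $\Delta$ be a family of subsets of $X$ that is closed under taking subsets, and let $W_1,\dots,W_m\subseteq X$. Define $\operatorname{def}(\Delta)$ as the minimum of $m-|I|$ over all $I\subseteq[m]$ for which there are distinct $x_c\in W_c$ $(c\in I)$ with $\{x_c:c\in I\}\in\Delta$. The empty family has $\operatorname{def}=\infty$.

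Let $\mathbf V=(V_1,\dots,V_n)$ be subsets of $X$, with $n$ even, and let $k$ be a positive integer. A *$k$-reserve* for $\mathbf V$ is a union of $n/2$ pairwise disjoint $k$-sets, contained in sets $V_i$ with distinct indices. Put
$$\Delta/\mathbf V=\{S:\ S\cup Q\in\Delta\text{ for some $k$-reserve $Q$ disjoint from }S\}.$$
This family is again closed under taking subsets.

**Lemma 8.** *Let $\Delta$ be fixed, with all members of size at most $q$, and let $m\le q/4$. Let $W_1,\dots,W_m,V_1,\dots,V_n$ be independent copies of $X_\theta$. Let $\mathcal E$ be the event $\operatorname{def}(\Delta/\mathbf V)\le n/4$. Then:*

* (a) $\Pr\big(\mathcal E,\ \operatorname{def}(\Delta)>0\big)\le q2^{-k}$.
* (b) *If $16q2^{-k}+128q/n<u\le n$, then* $\Pr\big(\mathcal E,\ \operatorname{def}(\Delta)>u/4\big)\le256q/u^2$.

*Proof.* We may assume $\Delta$ is nonempty. Regard the $m+n$ random sets as labelled objects. A *packing* selects some of them, and takes one element from each selected $W_c$ and $k$ elements from each selected $V_i$. All the elements taken must be distinct, and together they must form a member of $\Delta$, called the *support*. The *value* of the packing is the number of selected sets.

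Let $F_i$ be the maximum value of a packing from the collection
$$\mathcal C_i=(W_1,\dots,W_m,V_1,\dots,V_i).$$
Then $F_i-F_{i-1}\in\{0,1\}$. Put $M=m-F_0=\operatorname{def}(\Delta)$ and $G=F_n-F_0$. On $\mathcal E$ we have $F_n\ge(m-n/4)+n/2$, and therefore $G\ge n/4$. The key estimate is
$$\mathbb E[GM]\le nm2^{-k}. \tag{5}$$

For $i\in[n]$ and $c\in[m]$, consider the maximum-value packings from $\mathcal C_{i-1}$ with $W_c$ removed. Let $U_{i,c}$ be the set of all $x$ such that one of these packings has support $S$ with $x\notin S$ and $S\cup\{x\}\in\Delta$. The set $U_{i,c}$ is independent of $(V_i,W_c)$. Let $\mathcal B_{i,c}$ be the event
$$|U_{i,c}\cap V_i|\ge k\quad\text{and}\quad U_{i,c}\cap W_c=\emptyset.$$
Condition on $U_{i,c}$ and on $U_{i,c}\cap(V_i\cup W_c)$. Each element of the latter set lies outside $W_c$ independently with probability $(1-\theta)/(2-\theta)\le1/2$. Hence $\Pr(\mathcal B_{i,c})\le2^{-k}$.

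Suppose $F_i>F_{i-1}$. A maximum packing from $\mathcal C_i$ then selects $V_i$. Deleting $V_i$ and its $k$ elements leaves a maximum packing $\Pi$ from $\mathcal C_{i-1}$. This packing selects at most $F_0$ of the sets $W_c$, so it omits at least $M$ of them.

For each omitted $W_c$, the packing $\Pi$ is also maximum from $\mathcal C_{i-1}$ with $W_c$ removed. So the $k$ deleted elements lie in $U_{i,c}\cap V_i$. Moreover $U_{i,c}\cap W_c=\emptyset$, since an element of this intersection would give a packing from $\mathcal C_{i-1}$ of value $F_{i-1}+1$. Thus, in all cases,
$$(F_i-F_{i-1})M\le\sum_c\mathbf 1_{\mathcal B_{i,c}}.$$
Summing over $i$ and taking expectations proves (5). Part (a) follows by Markov's inequality, because $GM\ge n/4$ on the event in question.

For (b), view $F_i$ as a function of independent variables indexed by $x\in X$, each recording which sets contain $x$. Fix a maximum packing. Resampling the variable at $x$ lowers $F_i$ by at most one, and can lower it only if $x$ is in the support, which has at most $q$ elements. Efron–Stein gives $\operatorname{Var}F_i\le q$. Hence $\operatorname{Var}M\le q$ and $\operatorname{Var}G\le4q$. By (5) and Cauchy–Schwarz,
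$$\mathbb EG\cdot\mathbb EM\le nm2^{-k}+2q<nu/64.$$
So $\mathbb EG<n/8$ or $\mathbb EM<u/8$. By Chebyshev's inequality, $\Pr(G\ge n/4)\le256q/n^2$ in the first case, and $\Pr(M>u/4)\le64q/u^2$ in the second. ∎

## 4. Proof of Proposition 6

It suffices to obtain failure probability $q^{-1/2}$, since we can then take the union of 20 independent lists. At the cost of increasing $K$, we may assume that $L$ is an integer exceeding a large absolute constant. We may also assume $L\le q/10^5$, since otherwise $\Lambda=[q]$ works. In particular, $q$ is large.

Add a large set of dummy elements to $X$, and extend a sample $H$ from $\mu$ to size exactly $q$ by uniformly chosen dummies. Every set $A$ in (3) has size at most $q\log q$. With enough dummies, the added elements therefore meet any given such $A$ with probability at most $e^{-q}$. Subsets of colourable sets are colourable. So we may assume that $\mu$ is supported on $q$-sets and that
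$$\mu(|H\setminus A|\le s)\le2e^{-s}\quad\text{for all $a,s,A$ as in (3).} \tag{6}$$

Put $m=\lfloor q/4\rfloor$ and $\theta=10^5L/q$, and let $W_1,\dots,W_m$ be independent copies of $X_\theta$.

**Claim.** *With probability $1-O(q^{-0.9})$, some $H$ in the support of $\mu$ contains distinct elements $x_1\in W_1,\dots,x_m\in W_m$.*

*Proof.* Let $J$ be the number of integers $j\ge0$ with $2^jL\le(\log q)/100$. Possibly $J=0$. For $0\le j<J$ set
$$b_j=2^jL,\quad s_j=qe^{-b_j},\quad n_j=2\lceil qe^{-2b_j}\rceil,\quad k_j=600b_j,\quad t_j=8k_jn_j.$$
Then $J=O(\log\log q)$, $s_j\ge q^{0.99}$ and $q^{0.98}\le n_j\le4qe^{-2b_j}$. Since $L$ is large,
$$16b_jt_j\le s_j,\quad\sum_{i>j}s_i\le\frac{s_j}4,\quad\sum_{i>j}t_i\le t_j,\quad\sum_it_i\le q,\quad n_j\theta\le1. \tag{7}$$

For each $j<J$, let $\mathbf V^j$ consist of $n_j$ further independent copies $V^j_i$ of $X_\theta$, and let $V^j$ be their union. The set $V^j$ is distributed as $X_{\delta_j}$, where
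$$\delta_j=1-(1-\theta)^{n_j}\ge\frac{n_j\theta}2\ge\frac{10t_j}{2^jq}.$$
Let $\Delta_J$ consist of all subsets of sets in the support of $\mu$. Recursively put $\Delta_j=\Delta_{j+1}/\mathbf V^j$, using $k_j$-reserves.

*Step 1: with probability $1-O(Jq^{-0.96})$, the family $\Delta_0$ has a member of size at least $q/2$.*

This is trivial if $J=0$. Otherwise expose the unions $V^{J-1},\dots,V^0$ in this order. Start with $\nu_J=\mu$. Call stage $j$ successful if $\nu_{j+1}(|H\cap V^j|\ge t_j)\ge e^{-s_j}$, and in that case let $\nu_j$ be $\nu_{j+1}$ conditioned on $|H\cap V^j|\ge t_j$.

If all stages $i>j$ are successful, then $\nu_{j+1}\le e^{s_j/4}\mu$ by (7). By (6), for $|A|\le2^jq$,
$$\nu_{j+1}(|H\setminus A|\le s_j)\le2e^{-3s_j/4}\le e^{-s_j/2}.$$
Lemma 7, with $a=2^j$, shows that stage $j$ then fails with probability at most $e^{-t_j}$.

Suppose every stage succeeds. Choose $H$ in the support of $\nu_0$. By (7) we can choose pairwise disjoint sets $T_j\subseteq H\cap V^j$ of sizes $t_j/2=4k_jn_j$, working downwards from $j=J-1$. Make these choices using only the unions $V^j$.

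Assign each $x\in T_j$ to a uniformly chosen index $i$ with $x\in V^j_i$. Conditional on the unions, these indices are independent and uniform on $[n_j]$. Each index receives a binomial number of elements with mean $4k_j$, so it receives at least $k_j$ with probability at least $3/4$. The number of indices that do so has variance at most $|T_j|\le q$, by Efron–Stein. It is therefore at least $n_j/2$ with probability at least $1-16q/n_j^2$, and then $T_j$ contains a $k_j$-reserve for $\mathbf V^j$.

If this holds for all $j$, then $H\setminus\bigcup_jT_j$ belongs to $\Delta_0$. It has size at least $q/2$ by (7).

*Step 2: the initial deficiency.*

Condition on all the $\mathbf V^j$, and suppose $S\in\Delta_0$ has size at least $q/2$. For $c=1,\dots,m$ in turn, choose an unused element of $S\cap W_c$ if there is one. At least $q/4$ elements of $S$ are always unused, so each attempt fails with conditional probability at most $e^{-\theta q/4}=e^{-25000L}$. Thus $\operatorname{def}(\Delta_0)$ is stochastically dominated by $\operatorname{Bin}(m,e^{-25000L})$.

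If $J=0$, then $L>(\log q)/100$. This variable is then zero with probability at least $1-1/q$, which proves the Claim. If $J>0$, its mean is at most $n_0/8$, so Chebyshev's inequality gives $\operatorname{def}(\Delta_0)\le n_0/4$ with probability $1-O(q^{-0.96})$.

*Step 3: removing the deficiency.*

We now drop the conditioning of Step 2. For each $j$, the family $\Delta_{j+1}$ is independent of $(\mathbf V^j,W_1,\dots,W_m)$, so Lemma 8 applies conditionally on it.

For $j<J-1$ take $u=n_{j+1}\le n_j$. Since $u\ge\max\{2qe^{-4b_j},q^{0.98}\}$, both $16q2^{-k_j}$ and $128q/n_j$ are less than $u/2$. Lemma 8(b) gives
$$\Pr\big(\operatorname{def}(\Delta_j)\le n_j/4,\ \operatorname{def}(\Delta_{j+1})>n_{j+1}/4\big)\le256q^{-0.96}.$$
Also $b_{J-1}>(\log q)/200$, so $k_{J-1}>3\log q$. Lemma 8(a) gives
$$\Pr\big(\operatorname{def}(\Delta_{J-1})\le n_{J-1}/4,\ \operatorname{def}(\Delta_J)>0\big)\le1/q.$$
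By a union bound, $\operatorname{def}(\Delta_J)=0$ with probability $1-O(Jq^{-0.96})$. This proves the Claim. ∎

It remains to turn the sets $W_i$ into lists. There are sets $\Gamma(c)\subseteq[m]$, for $c\in[q]$, each of size at most 3, such that
$$\Big|\bigcup_{c\in B}\Gamma(c)\Big|\ge|B|\quad\text{whenever }|B|\le q/600. \tag{8}$$
Indeed, let each colour choose three independent uniform indices. Since $m\ge q/5$, the probability that (8) fails is at most
$$\sum_{1\le v\le q/600}\binom qv\binom mv\Big(\frac vm\Big)^{3v}\le\sum_{v\ge1}\Big(\frac{25e^2}{600}\Big)^v<1.$$
Fix such sets $\Gamma(c)$, and put $\eta=1/1200$. Let $\Lambda_x$ consist of

* every colour $c$ such that $x\in W_i$ for some $i\in\Gamma(c)$, and
* $g(\eta)$ additional independent uniform colours, with $g$ as in Lemma 5.

These lists are independent, and their common distribution depends only on $q$ and $L$. Moreover $\Pr(c\in\Lambda_x)\le3\theta+g(\eta)/q=O(L/q)$.

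Choose $H$ and $x_1,\dots,x_m$ as in the Claim, and then expose the additional colours. By Lemma 5, with probability at least $1-2/q$, Hall's condition $|N(T)|\ge|T|$ holds for all $T\subseteq H$ with $|T|\le(1-\eta)q$.

Suppose a larger $T\subseteq H$ has $|N(T)|<|T|$. Choose $B\subseteq[q]\setminus N(T)$ with $|B|=q-|T|+1\le q/600$. By (8), at least $|B|$ of the elements $x_i$ have a colour of $B$ in their lists. They all lie in $H\setminus T$, which has only $|B|-1$ elements, a contradiction.

So $H$ is colourable by Hall's theorem. The total failure probability is $O(q^{-0.9})\le q^{-1/2}$, as required. ∎

## 5. Proofs of Theorems 1 and 2

We verify dispersion by exhibiting a random experiment.

**Lemma 9.** *Let $Y=X_p$, and consider a random experiment that either fails or outputs an edge $H\subseteq Y$. Suppose that, for every value of $Y$ and all $a,s,A$ as in (3),*
$$\Pr\big(\text{an edge $H$ is output and }|H\cap A|\ge q-s\ \big|\ Y\big)\le e^{-4s}. \tag{9}$$
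*Then $D_L(p)\ge\Pr(\text{an edge is output})-e^{-3\sqrt q}$.*

*Proof.* Suppose an edge is output with probability at least $e^{-3\sqrt q}$ given $Y$. Then its conditional law is $L$-dispersed, since $e^{-4s+3\sqrt q}\le e^{-s}$. The other values of $Y$ contribute at most $e^{-3\sqrt q}$ to the probability of an output. ∎

**Proof of Theorem 1.** For (a), colour $X$ at random and output a rainbow edge in $Y$ if there is one. Take $L=5$, and let $M$ be the number of colours absent from $A$. Then
$$\mathbb EM\ge q(1-1/q)^{aq}\ge q4^{-a}\ge32s.$$
The event in (9) implies $M\le s$. Indicators of empty bins are negatively associated, so their sum satisfies the Chernoff bounds [6]. Hence $\Pr(M\le s)\le e^{-\mathbb EM/8}\le e^{-4s}$, and Lemma 9 gives (a).

For (b), give the elements of $X_p$ independent lists from Proposition 6, and give all other elements empty lists. Some edge is colourable with probability at least $D_L(p)-q^{-10}$. Each colour lies in each list with probability at most $KLp/q$, so Lemma 4 gives (b).

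Finally, an increasing property with probability $z$ at density $p\le1/2$ has probability at least $1-(1-z)^2$ at density $2p$. So $R(p)\ge1/2$ implies $D_5(2p)\ge1/2$. Likewise $D_5(p)\ge1/2$ implies $D_5(2p)\ge3/4$, and then $R(10Kp)\ge1/2$. If one of these densities exceeds $1$, the corresponding threshold inequality is trivial. ∎

The same doubling argument gives the threshold statements in Theorem 2, so we prove only the probability bounds. We use the following observation.

$(*)$ *If $La\ge\ell$ and $s=qe^{-La}\ge\sqrt q$, then no edge has $|H\cap A|\ge q-s$.*

Indeed, $q-r+1\ge es>s+1$, so $q-s>r$.

**Proof of Theorem 2(i).** By $(*)$, every set containing an edge is $\ell$-dispersed. Thus $D_\ell=P$, and Theorem 1(b) applies. ∎

**Proof of Theorem 2(ii).** The hypotheses imply $d\ge1$. If $q\ge2r$, then $\ell\le2$ and (i) suffices. Otherwise put $\rho=kq/n\in[1,2d]$ and $L=3\rho$.

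Let $Y=X_{2p}$, and obtain $Y'$ by keeping each element of $Y$ independently with probability $1/2$. Output an edge in $Y'$ if there is one. This happens with probability $P(p)$.

Fix $Y$, and $a,s,A$ as in (3). Let $I_i$ be the indicator that $A\cap X_i\cap Y'=\emptyset$, and put $M=\sum_iI_i$. Since $\sum_i|A\cap X_i|\le kaq=\rho an$, Jensen's inequality gives $\mathbb EM\ge n2^{-\rho a}$.

If an edge $H\subseteq Y'$ has $|H\cap A|\ge q-s$, then $|H\setminus A|\le s$. Every $X_i$ with $I_i=1$ meets $H\setminus A$, so $M\le ks$.

Finner's inequality [8] states that $\mathbb E\prod_i f_i\le\prod_i(\mathbb Ef_i^k)^{1/k}$ for nonnegative functions of independent variables, provided each variable affects at most $k$ of the functions. It gives
$$\mathbb Ee^{-M/k}\le\prod_i\big(\mathbb Ee^{-I_i}\big)^{1/k}\le\exp\Big(-\frac{\mathbb EM}{2k}\Big)\le\exp\Big(-\frac{q2^{-\rho a}}{2\rho}\Big)\le e^{-5s}.$$
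The last step uses $q2^{-\rho a}=s(e^3/2)^{\rho a}\ge10^\rho s\ge10\rho s$. By Markov's inequality, $\Pr(M\le ks)\le e^{-4s}$.

Lemma 9 now gives $D_{3\rho}(2p)\ge P(p)-e^{-3\sqrt q}$, and Theorem 1(b) completes the proof. ∎

The next lemma is a standard form of the argument of [9, 16]. We include its proof.

**Lemma 10.** *Let $\mu$ be a $\kappa$-spread measure on $\mathcal H$, with $\kappa\ge16$, and let $W$ be the union of $j$ independent copies of $X_{16/\kappa}$. Call $H$ good if some edge $H'\subseteq H\cup W$ has $|H'\setminus W|\le2^{-j}r$. Then*
$$\mathbb E\,\mu(H\text{ is not good})\le\zeta_j:=j\,2^{-r/2^{j-1}}.$$
*If $\mathcal H$ is edge-transitive and $W_0=X_p$ is independent of $W$, then with probability at least $(1-\zeta_j)P(p)$ some edge $H'\subseteq W_0\cup W$ has $|H'\setminus W|\le2^{-j}r$.*

*Proof.* Let $\nu$ be a measure on a family $\mathcal F$ of sets of size at most $u$, with $\nu(F\supseteq S)\le\kappa^{-|S|}$ for all $S$. Let $U=X_{16/\kappa}$. For $F\in\mathcal F$, let $T(F)\subseteq F$ be a smallest set of the form $F'\setminus U$ with $F'\in\mathcal F$ and $F'\subseteq F\cup U$.

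For every set $Z$ containing a member of $\mathcal F$, fix one such member $\chi(Z)$. Minimality gives $T(F)\subseteq\chi(U\cup T(F))$. Also $\Pr(U=Z\setminus T)\le(\kappa/16)^{|T|}\Pr(U=Z)$ for $T\subseteq Z$. Therefore
$$\mathbb E\,\nu\big(|T(F)|>u/2\big)\le\sum_Z\Pr(U=Z)\sum_{\substack{T\subseteq\chi(Z)\\|T|>u/2}}16^{-|T|}\le2^{-u}.$$
Discard the sets with $|T(F)|>u/2$, and move the mass of each other $F$ to $T(F)$. The spread bound is preserved because $T(F)\subseteq F$.

Apply this $j$ times, starting from $\mu$ and $u=r$. The expected mass discarded is at most $\zeta_j$. Each surviving $H$ has a subset $T$ of size at most $2^{-j}r$ such that $T\cup W$ contains an edge, so $H$ is good.

If $\mathcal H$ is edge-transitive, averaging over automorphisms lets us take $\mu$ uniform. Given that $W_0$ contains an edge, a uniformly chosen edge in $W_0$ has law $\mu$ by symmetry, and it is independent of $W$. The second assertion follows. ∎

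**Proof of Theorem 2(iii).** Let $W_0=X_p$ and $W'=X_{1600\ell/\kappa}$ be independent, and put $Y=W_0\cup W'$. Obtain $W$ by keeping each element of $W'$ with probability $1/(100\ell)$, so that $W$ has density $16/\kappa$. Output an edge $H\subseteq W_0\cup W$ with $|H\setminus W|\le r/2$, if there is one. By Lemma 10 with $j=1$, this succeeds with probability at least $(1-2^{-r})P(p)$.

We check (9) for $L=5$. By $(*)$ we may assume $a\le\ell$. Given $Y$, elements belong to $W$ independently, each with probability at most $1/(100\ell)$. So $|A\cap W|$ has conditional mean at most $q/100$. The event in (9) implies $|A\cap W|\ge q/2-s\ge q/4$. By Chernoff's bound this has probability at most $(e/25)^{q/4}\le e^{-q/2}\le e^{-4s}$.

The density of $Y$ is at most $p+1600\ell/\kappa$, so Lemma 9 and Theorem 1(b) complete the proof. ∎

**Remark.** The same experiment recovers (1) without edge-transitivity. With probability $1-o(1)$ the good edges have $\mu$-measure at least $1/2$, so they form a $(\kappa/2)$-spread family. By [9], $W_0$ then contains a good edge with probability $1-o(1)$ for some $p=O(\kappa^{-1}\log r)$. Since $\ell\le1+\log r$, (1) follows.

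## 6. Proof of Theorem 3

Choose $j=j(\varepsilon)$ with $\gamma=2^{-j}\le\varepsilon/4$, and take $W_0,W$ as in Lemma 10. Give each element two lists.

* Its *first list* consists of $g=g(\varepsilon/4)$ independent uniform colours if it lies in $W$, and is empty otherwise.
* Its *second list* is $[q]$ if it lies in $W_0$, and is empty otherwise.

In this section $N(\cdot)$ refers to first lists. Call a set $S$ with $|S|\le r$ *expanding* if
$$|N(U)|\ge\min\{2|U|,(1+\varepsilon/2)r\}\quad\text{for all }U\subseteq S.$$
Let $\mathcal E$ be the event that some edge has a partition $S\cup T$, with $S$ expanding and $|T|\le\gamma r$, and a rainbow colouring using first lists on $S$ and second lists on $T$.

Take the edge $H'$ from Lemma 10, and put $S=H'\cap W$ and $T=H'\setminus W$. Since $(1-\varepsilon/4)q\ge(1+\varepsilon/2)r$, Lemma 5 shows that $S$ is expanding with probability at least $1-2/q$. It is then colourable by Hall's theorem, and $T\subseteq W_0$ can take unused colours. Hence $\Pr(\mathcal E)\ge P(p)-o(1)$.

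**Claim.** *Suppose $S$ is expanding and is colourable from its first lists avoiding a set $B$ of at most $\gamma r$ colours. Then there are at least $q/(1+\varepsilon)$ colours $c\notin B$ such that $S$ is colourable avoiding $B\cup\{c\}$.*

*Proof.* Call $U\subseteq S$ *tight* if $|N(U)\setminus B|=|U|$. The function $|N(U)\setminus B|-|U|$ is nonnegative and submodular, so the union $U_0$ of all tight sets is tight. Thus
$$|N(U_0)|\le|U_0|+\gamma r<(1+\varepsilon/2)r.$$
Expansion now gives $2|U_0|\le|U_0|+\gamma r$, so $|U_0|\le\gamma r$. By Hall's theorem, every colour outside $B\cup N(U_0)$ has the required property. Finally,
$$|B\cup N(U_0)|=|B|+|U_0|\le2\gamma r\le\frac{\varepsilon q}{1+\varepsilon}.\qquad∎$$

Now replace the second lists, one at a time, by lists that are a single uniform colour with probability $(1+\varepsilon)p$ and are empty otherwise. We check that $\Pr(\mathcal E)$ does not decrease.

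Condition on all lists except the second list of $x$. Nothing changes if $\mathcal E$ holds when that list is empty, or fails when it is $[q]$. In the remaining case the old conditional probability is $p$, and there is a witness $S\cup T$ with $x\in T$. Apply the Claim with $B$ the set of colours used on $T\setminus\{x\}$. At least $q/(1+\varepsilon)$ colours for $x$ make $\mathcal E$ hold, so the new conditional probability is at least $p$.

After all the replacements, merge the two lists at each element. The merged lists are independent, and each contains any given colour with probability at most
$$\frac{(1+\varepsilon)p+16jg/\kappa}{q}.$$
On $\mathcal E$ some edge is colourable. Lemma 4 proves the theorem with $C_\varepsilon=16jg$. ∎
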